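\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pedge}{{$+$edge}\xspace}
\newcommand{\medge}{{$-$edge}\xspace}
\newcommand{\pedges}{{$+$edges}\xspace}
\newcommand{\medges}{{$-$edges}\xspace}

\begin{document}

\title{Bounding Cluster Costs via Sampling:\\ A Short Proof of the 1.73-approximation for Correlation Clustering}
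\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Correlation Clustering, each pair of vertices carries a sign $+$ or $-$, and one looks for a partition that contradicts as few signs as possible. Cohen-Addad, Lee, Li and Newman~\cite{CLLN23} gave a $(1.73+\eps)$-approximation running in time $n^{\poly(1/\eps)}$. Their proof, and the later proofs of better ratios, rely either on preclustering or on a separation oracle built from the weak regularity lemma.

We give a short, self-contained proof that needs neither. It yields a deterministic $(5/3+\eps)$-approximation in time $n^{O(1/\eps^2)}$. The new ingredient is an explicit linear program of polynomial size. It rests on a convex upper bound for the cost of a cluster, and one variance computation shows that a constant-size sample makes this bound nearly tight. Two known rounding procedures complete the proof.
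\end{abstract}

\section{Introduction}

Correlation Clustering, proposed by Bansal, Blum and Chawla~\cite{BBC04}, models the task of grouping objects from pairwise judgements that may contradict each other. An instance consists of a set $V$ of $n$ vertices and a partition of $\binom V2$ into \pedges $E^+$ and \medges $E^-$. A \emph{clustering} $\calC$ is a partition of $V$. It pays one unit for each \pedge that it cuts and one unit for each \medge that it leaves uncut. We write $\cost(\calC)$ for the total and $\opt$ for the least possible cost.

Charikar, Guruswami and Wirth~\cite{CGW05} proved APX-hardness and obtained ratio $4$ from the metric LP, whose integrality gap is at least $2$. Pivoting brought the ratio to $2.5$~\cite{ACN08} and then to $2.06$~\cite{CMSY15}. Cohen-Addad, Lee and Newman~\cite{CLN22} were the first to go below $2$, using the Sherali-Adams hierarchy. Cohen-Addad, Lee, Li and Newman~\cite{CLLN23} then reached $1.73+\eps$ by combining preclustering, correlated rounding and the round-or-cut method.

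Later work split the problem into solving and rounding the \emph{cluster LP} of Cao et al.~\cite{CCL24}, which has a variable for every subset of $V$. The rounding can be made short: Lee, Fan and Lee~\cite{LFL25} obtain ratio $18/11$ from two elementary procedures. Solving the LP has remained the long part. The solvers of~\cite{CCL24,CCL25} begin with preclustering. Garc\'ia-Soriano and Schohn~\cite{GS26} avoid it by approximately separating the dual. Their oracle treats three ranges of cluster cost by different methods, the main one using a localization lemma and weak regularity. Their solver followed by the rounding of~\cite{LFL25} is the simplest earlier route to $1.73$ that we know. This paper replaces the solver by one explicit LP whose analysis takes about a page.

\subsection{Our Results}

\begin{theorem}[Main Result]\label{thm:main}
For every integer $r\ge1$, Correlation Clustering has a deterministic $\frac53\big(1+\frac1r\big)$-approximation algorithm that runs in time $n^{O(r^2)}$.
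\end{theorem}

For $\eps\in(0,1]$, the choice $r=\lceil 2/\eps\rceil$ gives ratio $5/3+\eps$ in time $n^{O(1/\eps^2)}$. The fixed choice $r=27$ already gives ratio $140/81<1.73$ in polynomial time. So Theorem~\ref{thm:main} implies the main theorem of~\cite{CLLN23}. The only outside result that we use is that an explicitly given rational linear program can be solved in polynomial time~\cite{Kha79}.

Our aim is simplicity. Both the ratio $1.3865+\eps$ and the running time $2^{\poly(1/\eps)}\poly(n)$ of~\cite{GS26} are better than ours.

\subsection{Our Techniques}

\paragraph{A Convex Upper Bound}
The cost of a cluster is a nonconvex quadratic function of its indicator vector $p$. It has the form $\sum_w p_w(d_w-g_w(p))$, where each $g_w$ is linear. Write $a_+=\max\{a,0\}$. For any guess $h_w$ of the value of $g_w(p)$, and any $p_w\in[0,1]$,
\[
-p_w\,g_w(p)\ \le\ -p_w h_w+\big(h_w-g_w(p)\big)_+ .
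\]
The right side is convex and piecewise linear, so an LP can minimize it. The inequality holds however poor the guess is. The LP can therefore be offered many guesses at once and left to distribute the vertices among them.

\paragraph{Inflated Samples}
Guessing linear forms by enumerating small samples goes back to the schemes of Arora, Karger and Karpinski~\cite{AKK99} for dense problems. For Correlation Clustering, samples from an unknown cluster are used in~\cite{GG06,CLP24,CCL25}. The usual error is additive, and it is too large for a cluster of small cost.

At an integral point, however, our bound loses only when a guess errs in one particular direction. We multiply the sample estimate by $1+1/r$, which moves it in the harmless direction for every vertex that mostly agrees with the cluster. The expected loss at each vertex is then at most $1/r$ times the number of its disagreements with the cluster. This holds for clusters of every size and cost, so no cases arise. The calculation is in the spirit of the sampling lemma of Inaba, Katoh and Imai for $k$-means~\cite{IKI94}, and the convex bound resembles McCormick's inequalities for products~\cite{McC76}.

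\paragraph{Combining Two Roundings}
The rounding is not new. We take the better of two clusterings. The first comes from the set-based rounding of~\cite{CLLN23,CCL24}, which adapts an idea of Kleinberg and Tardos~\cite{KT02}. The second comes from the combinatorial pivot algorithm of~\cite{ACN08}, with pivots chosen as by van Zuylen and Williamson~\cite{vZW09}. This pairing is due to Lee, Fan and Lee~\cite{LFL25}, who analyze it for the more general chromatic problem. We give up a little in the ratio so that the triangle analysis takes one line, and we include all proofs.

\subsection{Further Related Work}

Cao et al.~\cite{CCL24} round the cluster LP within $1.56$ by a hand analysis and within $1.485$ with computer assistance. They also show that its integrality gap is at least $4/3$. The ratio $1.485+\eps$ can be attained in sublinear time~\cite{CCL25}, and local search gives $1.847+\eps$~\cite{CLP24}. Preclustering remains in use for the pseudometric-weighted~\cite{FLL26} and constrained~\cite{CX26} variants, which we do not treat.

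\section{Overall Framework}\label{sec:framework}

This section derives Theorem~\ref{thm:main} from three statements, which are proved in Sections~\ref{sec:LP}, \ref{sec:set} and~\ref{sec:pivot}. The LP and the roundings communicate through the following object.

\begin{definition}
A \emph{fractional clustering} is a finite list of pairs $(z_\ell,p^\ell)$, with $z_\ell>0$ and $p^\ell\in[0,1]^V$, such that $\sum_\ell z_\ell\,p^\ell_v=1$ for every $v\in V$. For distinct $v,w\in V$, its \emph{distance} is
\begin{equation}\label{eq:x}
x_{vw}:=1-\sum_\ell z_\ell\,p^\ell_vp^\ell_w=\sum_\ell z_\ell\,p^\ell_v(1-p^\ell_w)\in[0,1].
\end{equation}
Its cost is $\cost(x):=\sum_{vw\in E^+}x_{vw}+\sum_{vw\in E^-}(1-x_{vw})$.
\end{definition}

One can think of $p^\ell$ as a random set that contains each $v$ independently with probability $p_v^\ell$. A fractional clustering is then a succinct solution of the cluster LP. An ordinary clustering $\calC$ gives the fractional clustering $(1,\one_K)_{K\in\calC}$, which has the same cost.

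The distances are symmetric. They also satisfy $x_{vw}\le x_{vu}+x_{uw}$ for distinct $u,v,w$, by~\eqref{eq:x} and the inequality
\[
p_v(1-p_w)=p_v(1-p_w)(1-p_u)+p_v(1-p_w)p_u\le p_v(1-p_u)+p_u(1-p_w)\qquad\text{for } p\in[0,1]^V.
\]

All algorithms below are deterministic, and all the numbers they handle are rational.

\begin{restatable}[Sampling LP]{theorem}{thmlp}\label{thm:LP}
For every integer $r\ge1$, a fractional clustering with $\cost(x)\le(1+\frac1r)\,\opt$ can be computed in time $n^{O(r^2)}$.
\end{restatable}

\begin{restatable}[Set-Based Rounding]{theorem}{thmset}\label{thm:set}
From a fractional clustering with distances $x$, one can compute in polynomial time a clustering $\calC_1$ with
\[
\cost(\calC_1)\le\sum_{vw\in E^+}\frac{2x_{vw}}{1+x_{vw}}+\sum_{vw\in E^-}\frac{1-x_{vw}}{1+x_{vw}}.
\]
\end{restatable}

\begin{restatable}[Pivot-Based Rounding]{theorem}{thmpivot}\label{thm:pivot}
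From a fractional clustering with distances $x$, one can compute in polynomial time a clustering $\calC_2$ with
\[
\cost(\calC_2)\le\sum_{vw\in E^+}(5x_{vw}-1)_++\sum_{vw\in E^-}5(1-x_{vw}).
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a fractional clustering by Theorem~\ref{thm:LP}, and return the cheaper of $\calC_1$ and $\calC_2$. Its cost is at most $\frac56\cost(\calC_1)+\frac16\cost(\calC_2)$, which we bound edge by edge.

A \medge at distance $x$ contributes at most $\frac56(1-x)+\frac56(1-x)=\frac53(1-x)$. A \pedge at distance $x\le\frac15$ contributes $\frac56\cdot\frac{2x}{1+x}\le\frac53x$. A \pedge at distance $x>\frac15$ contributes
\[
\frac56\cdot\frac{2x}{1+x}+\frac{5x-1}{6}=\frac53x-\frac{x^2+(2x-1)^2}{6(1+x)}\le\frac53x .
\]
So the output costs at most $\frac53\cost(x)\le\frac53(1+\frac1r)\,\opt$.
\end{proof}

\paragraph{Budgets}
Both roundings remove one cluster at a time, with the accounting of~\cite{CLLN23}. Give each edge $vw$ a \emph{budget} $b_{vw}\ge0$, and let $C\subseteq U\subseteq V$. An edge inside $U$ is \emph{decided} by $C$ if it has an endpoint in $C$. It is decided \emph{wrongly} if it is a \pedge with exactly one endpoint in $C$, or a \medge with both endpoints in $C$. Let $\gain_U(C)$ be the total budget of the decided edges minus the number of wrongly decided edges.

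\begin{lemma}\label{lem:peel}
Suppose that, given any nonempty $U\subseteq V$, we can find in polynomial time a nonempty $C\subseteq U$ with $\gain_U(C)\ge0$. Then we can find in polynomial time a clustering of cost at most $\sum_{vw\in\binom V2}b_{vw}$.
\end{lemma}
\begin{proof}
Start with $U=V$. While $U\neq\emptyset$, find such a set $C$, make it a cluster, and remove it from $U$. Every edge is decided exactly once, and the clustering pays for it exactly when it is decided wrongly. Hence the gains, which are nonnegative, add up to the total budget minus the cost.
\end{proof}

\section{The Sampling LP}\label{sec:LP}

We now prove the first of the three statements.

\thmlp*

\subsection{A Convex Upper Bound}

Set $\sigma_{vw}=1$ if $vw\in E^+$ or $v=w$, and $\sigma_{vw}=-1$ if $vw\in E^-$. Let $N_w=\{v:\sigma_{vw}=1\}$ and $d_w=|N_w|$. For $p\in\R^V$, define $g_w(p):=\sum_{v\in V}\sigma_{vw}p_v$ and
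\begin{equation}\label{eq:f}
f(p):=\sum_{w\in V}p_w\big(d_w-g_w(p)\big)=\sum_{(v,w):\,\sigma_{vw}=1}p_w(1-p_v)+\sum_{(v,w):\,\sigma_{vw}=-1}p_vp_w .
\end{equation}
The last two sums run over ordered pairs. The terms with $v=w$ are nonnegative on $[0,1]^V$ and vanish on $\{0,1\}^V$. So by~\eqref{eq:x}, every fractional clustering and every clustering $\calC$ satisfy
\begin{equation}\label{eq:fcost}
\sum_\ell z_\ell f(p^\ell)\ge2\,\cost(x)\qquad\text{and}\qquad\sum_{K\in\calC}f(\one_K)=2\,\cost(\calC).
\end{equation}

For a \emph{guess} $h\in\R^V$, define
\[
F_h(p):=\sum_{w\in V}\Big[p_w(d_w-h_w)+\big(h_w-g_w(p)\big)_+\Big].
\]
Apply the identity $a_+-p_wa=(1-p_w)a_++p_w(-a)_+$ with $a=h_w-g_w(p)$. For every $h$ and every $p\in[0,1]^V$, it gives
\begin{equation}\label{eq:gap}
F_h(p)-f(p)=\sum_{w\in V}\Big[(1-p_w)\big(h_w-g_w(p)\big)_++p_w\big(g_w(p)-h_w\big)_+\Big]\ge0 .
\end{equation}

\subsection{Guesses from Samples}

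Let $t=(r+1)^2$. A \emph{label} is a tuple $\ell=(k,u_1,\dots,u_t)\in\{1,\dots,n\}\times V^t$. Its guess $h^\ell$ is given by
\[
h^\ell_w:=\Big(1+\frac1r\Big)\frac kt\sum_{i=1}^t\sigma_{u_iw}=\frac{k}{r(r+1)}\sum_{i=1}^t\sigma_{u_iw}.
\]

\begin{lemma}\label{lem:sample}
For every nonempty $K\subseteq V$ there is a label $\ell=(|K|,u_1,\dots,u_t)$ with $u_1,\dots,u_t\in K$ such that $F_{h^\ell}(\one_K)\le(1+\frac1r)f(\one_K)$.
\end{lemma}

\begin{proof}
Let $k=|K|$, draw $u_1,\dots,u_t$ independently and uniformly from $K$, and write $h=h^\ell$. Put $\tau_w=1$ for $w\in K$ and $\tau_w=-1$ for $w\notin K$. Let $m_w$ be the number of $u\in K$ with $\sigma_{uw}\ne\tau_w$. By~\eqref{eq:f} and~\eqref{eq:gap},
\[
f(\one_K)=\sum_{w\in V}m_w\qquad\text{and}\qquad F_h(\one_K)-f(\one_K)=\sum_{w\in V}(X_w)_+,\quad\text{where } X_w:=\tau_w\big(g_w(\one_K)-h_w\big).
\]
It therefore suffices to show that $\E[(X_w)_+]\le m_w/r$ for every $w$.

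Fix $w$, and write $m=m_w$ and $X=X_w$. We have $\tau_wg_w(\one_K)=k-2m$. The $t$ signs $\tau_w\sigma_{u_iw}$ are independent, and each equals $-1$ with probability $m/k$. So each has mean $(k-2m)/k$ and variance $4m(k-m)/k^2$. It follows that
\[
\E[X]=(k-2m)-\Big(1+\frac1r\Big)(k-2m)=\frac{2m-k}{r}\qquad\text{and}\qquad\Var[X]=\frac{4m(k-m)}{r^2}.
\]
For every $a>0$ we have $X_+\le(X+a)^2/(4a)$, because $(X+a)^2$ is at least both $0$ and $4aX$. Taking $a=k/r$ gives
\[
\E[X_+]\le\frac{r}{4k}\Big(\big(\E[X]+k/r\big)^2+\Var[X]\Big)=\frac r{4k}\cdot\frac{4m^2+4m(k-m)}{r^2}=\frac mr.\qedhere
\]
\end{proof}

\subsection{Linear Program Relaxation}

Each label $\ell$ has a variable $z_\ell$ and two vectors of variables $s^\ell,q^\ell\in\R^V$. Here $z_\ell$ is the extent to which $\ell$ is used, $s^\ell_w$ is the extent to which $w$ is assigned to $\ell$, and $q^\ell_w$ stands for the positive part in $F_{h^\ell}$.
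\begin{align*}
\text{minimize}\quad&\sum_\ell\sum_{w\in V}\Big[s^\ell_w(d_w-h^\ell_w)+q^\ell_w\Big]\\
\text{subject to}\quad&\sum_\ell s^\ell_w=1&&\forall w,\\
&0\le s^\ell_w\le z_\ell&&\forall\ell,w,\\
&q^\ell_w\ge0,\qquad q^\ell_w\ge z_\ell h^\ell_w-g_w(s^\ell)&&\forall\ell,w.
\end{align*}
This is a linear program, since the $h^\ell_w$ are constants and each $g_w$ is linear. There are $n^{t+1}$ labels, so its size is $n^{O(r^2)}$.

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
Take an optimal clustering $\calC^*$, and give each $K\in\calC^*$ a label $\ell$ from Lemma~\ref{lem:sample}. Different clusters receive different labels, because $u_1\in K$. For the label of $K$, set $z_\ell=1$, $s^\ell=\one_K$ and $q^\ell_w=(h^\ell_w-g_w(\one_K))_+$. Set all other variables to $0$. This solution is feasible, and the label of $K$ contributes $F_{h^\ell}(\one_K)$ to the objective. By Lemma~\ref{lem:sample} and~\eqref{eq:fcost}, its value is at most $2(1+\frac1r)\,\opt$.

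Now take any feasible solution. A label with $z_\ell=0$ has $s^\ell=0$, so its contribution is nonnegative and we discard it. For the other labels put $p^\ell=s^\ell/z_\ell\in[0,1]^V$. The pairs $(z_\ell,p^\ell)$ form a fractional clustering; let $x$ be its distances. The constraints give $q^\ell_w\ge z_\ell\,(h^\ell_w-g_w(p^\ell))_+$. By~\eqref{eq:gap} and~\eqref{eq:fcost}, the value of the solution is at least
\[
\sum_\ell z_\ell F_{h^\ell}(p^\ell)\ge\sum_\ell z_\ell f(p^\ell)\ge2\,\cost(x)\ge 0.
\]
Thus the LP is feasible and bounded. An optimal solution can be found in time $n^{O(r^2)}$, and its fractional clustering has $\cost(x)\le(1+\frac1r)\,\opt$.
\end{proof}

\section{Set-Based Rounding Procedure}\label{sec:set}

The first rounding obtains each cluster by making one of the vectors $p^\ell$ integral.

\thmset*

\begin{proof}
Let $b_{vw}=\frac{2x_{vw}}{1+x_{vw}}$ for \pedges and $b_{vw}=\frac{1-x_{vw}}{1+x_{vw}}$ for \medges. We verify the hypothesis of Lemma~\ref{lem:peel}. Fix a nonempty $U\subseteq V$, and restrict all vectors and edges to $U$. For $p\in[0,1]^U$, let
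\[
G(p):=\sum_{vw}b_{vw}(p_v+p_w-p_vp_w)-\sum_{vw\in E^+}(p_v+p_w-2p_vp_w)-\sum_{vw\in E^-}p_vp_w .
\]
Then $G$ is affine in each coordinate, $G(0)=0$, and $G(\one_C)=\gain_U(C)$ for all $C\subseteq U$. By~\eqref{eq:x} and the choice of budgets,
\[
\sum_\ell z_\ell\,G(p^\ell)=\sum_{vw}b_{vw}(1+x_{vw})-\sum_{vw\in E^+}2x_{vw}-\sum_{vw\in E^-}(1-x_{vw})=0 .
\]
The vectors $p^\ell$ that vanish on $U$ contribute nothing to this sum, and not all of them vanish on $U$. So by trying every $\ell$ we find a vector $p=p^\ell$ with $p\ne0$ and $G(p)\ge0$.

We make the coordinates $v\in U$ integral one at a time, keeping both properties. If $p_v$ is the only nonzero coordinate, then $G(p)=p_v\,G(\one_{\{v\}})$, and we set $p_v=1$. Otherwise some other coordinate is nonzero, and we move $p_v$ to an endpoint of $[0,1]$ that does not decrease $G$. At the end $p=\one_C$ for a nonempty set $C$ with $\gain_U(C)\ge0$.
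\end{proof}

\section{Pivot-Based Rounding Procedure}\label{sec:pivot}

The second rounding takes as each cluster the remaining $+$neighborhood of a vertex. It uses only the triangle inequality for $x$.

\thmpivot*

\begin{proof}
Let $b_{vw}=(5x_{vw}-1)_+$ for \pedges and $b_{vw}=5(1-x_{vw})$ for \medges. Call a triangle \emph{bad} if exactly two of its edges are \pedges. If $uv,uw\in E^+$ and $vw\in E^-$, then
\begin{equation}\label{eq:triangle}
b_{uv}+b_{uw}+b_{vw}\ge5(x_{uv}+x_{uw}-x_{vw})+3\ge3 .
\end{equation}

Fix a nonempty $U\subseteq V$. For $u\in U$ let $C_u=N_u\cap U$, which contains $u$. No edge at $u$ is decided wrongly by $C_u$. An edge $vw$ inside $U\setminus\{u\}$ is decided wrongly exactly when $uvw$ is a bad triangle. Since budgets are nonnegative,
\[
\sum_{u\in U}\gain_U(C_u)\ \ge\ \sum_{u\in U}\ \sum_{\substack{vw\subseteq U\setminus\{u\}\\ uvw\text{ bad}}}(b_{vw}-1)\ =\sum_{\substack{\{u,v,w\}\subseteq U\\ \text{bad}}}(b_{uv}+b_{uw}+b_{vw}-3)\ \ge\ 0
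\]
by~\eqref{eq:triangle}. So by trying every $u$ we find a set $C_u$ of nonnegative gain, and Lemma~\ref{lem:peel} applies.
\end{proof}

\begin{thebibliography}{CMSY15}

\bibitem[ACN08]{ACN08}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: Ranking and clustering.
\emph{Journal of the ACM}, 55(5), 2008.

\bibitem[AKK99]{AKK99}
S.~Arora, D.~Karger, and M.~Karpinski.
Polynomial time approximation schemes for dense instances of NP-hard problems.
\emph{Journal of Computer and System Sciences}, 58(1), 1999.

\bibitem[BBC04]{BBC04}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering.
\emph{Machine Learning}, 56, 2004.

\bibitem[CCL$^+$24]{CCL24}
N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl.
Understanding the cluster linear program for correlation clustering.
In \emph{STOC}, 2024. Corrected version: arXiv:2404.17509.

\bibitem[CCL$^+$25]{CCL25}
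N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, D.~R. Lolck, A.~Newman, M.~Thorup, L.~Vogl, S.~Yan, and H.~Zhang.
Solving the correlation cluster LP in sublinear time.
In \emph{STOC}, 2025. arXiv:2503.20883.

\bibitem[CGW05]{CGW05}
M.~Charikar, V.~Guruswami, and A.~Wirth.
Clustering with qualitative information.
\emph{Journal of Computer and System Sciences}, 71(3), 2005.

\bibitem[CLLN23]{CLLN23}
V.~Cohen-Addad, E.~Lee, S.~Li, and A.~Newman.
Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering.
In \emph{FOCS}, 2023. arXiv:2309.17243.

\bibitem[CLN22]{CLN22}
V.~Cohen-Addad, E.~Lee, and A.~Newman.
Correlation clustering with Sherali-Adams.
In \emph{FOCS}, 2022.

\bibitem[CLP$^+$24]{CLP24}
V.~Cohen-Addad, D.~R. Lolck, M.~Pilipczuk, M.~Thorup, S.~Yan, and H.~Zhang.
Combinatorial correlation clustering.
In \emph{STOC}, 2024. arXiv:2404.05433.

\bibitem[CMSY15]{CMSY15}
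S.~Chawla, K.~Makarychev, T.~Schramm, and G.~Yaroslavtsev.
Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs.
In \emph{STOC}, 2015.

\bibitem[CX26]{CX26}
Y.~Cao and Y.~Xu.
Optimal approximation for constrained correlation clustering via repulsion.
arXiv:2611.04784, 2026.

\bibitem[FLL26]{FLL26}
C.~Fan, D.~Lee, and E.~Lee.
Pseudometric-weighted correlation clustering via spectral preclustering.
arXiv:2609.17403, 2026.

\bibitem[GG06]{GG06}
I.~Giotis and V.~Guruswami.
Correlation clustering with a fixed number of clusters.
\emph{Theory of Computing}, 2, 2006.

\bibitem[GS26]{GS26}
D.~Garc\'ia-Soriano and A.~Schohn.
Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering.
arXiv:2607.27829, 2026.

\bibitem[IKI94]{IKI94}
M.~Inaba, N.~Katoh, and H.~Imai.
Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering.
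In \emph{SoCG}, 1994.

\bibitem[Kha79]{Kha79}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Doklady Akademii Nauk SSSR}, 244, 1979.

\bibitem[KT02]{KT02}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields.
\emph{Journal of the ACM}, 49(5), 2002.

\bibitem[LFL25]{LFL25}
D.~Lee, C.~Fan, and E.~Lee.
1.64-approximation for chromatic correlation clustering via chromatic cluster LP.
arXiv:2507.15417, 2025.

\bibitem[McC76]{McC76}
G.~P. McCormick.
Computability of global solutions to factorable nonconvex programs: Part I.
\emph{Mathematical Programming}, 10, 1976.

\bibitem[vZW09]{vZW09}
A.~van Zuylen and D.~P. Williamson.
Deterministic pivoting algorithms for constrained ranking and clustering problems.
\emph{Mathematics of Operations Research}, 34(3), 2009.

\end{thebibliography}

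\end{document}
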